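\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\lk}{\mathsf{LK}}
\newcommand{\mlk}{\mathsf{MLK}}
\newcommand{\eldt}{\mathsf{eLDT}}
\newcommand{\elndt}{\mathsf{eLNDT}}
\newcommand{\pelndt}{\mathsf{eLNDT}^{+}}
\newcommand{\NL}{\mathbf{NL}}
\newcommand{\Lpoly}{\mathbf{L}/\mathrm{poly}}
\newcommand{\seq}{\rightarrow}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\Count}{\mathrm{Count}}
\newcommand{\ite}{\mathrm{if}}
\newcommand{\gd}[2]{[#1\triangleright #2]}
\newcommand{\pr}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\title{Tree-like positive proofs for branching programs and formulas}
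\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Das and Delkos showed that $\elndt$, a proof system for non-deterministic branching programs, is polynomially simulated over positive sequents by its positive fragment $\pelndt$. Their simulation produces dag-like proofs. We give a polynomial simulation that takes tree-like proofs to tree-like proofs, and that allows arbitrary positive programs in the conclusion.

The main step settles the corresponding open problem for formulas: the tree-like monotone sequent calculus $\mlk$ polynomially simulates $\lk$ over negation-free sequents. The previous bound, due to Atserias, Galesi and Pudl\'ak, was quasipolynomial.

We also ask whether tree-like $\pelndt$ simulates even dag-like $\elndt$. It does once conjunctions of programs are admitted. Without them it does not, unless $\NL\subseteq\Lpoly$. Restricted to extension-free conclusions, it does so exactly if the deterministic system $\eldt$ simulates $\elndt$. The reason is that tree-like $\elndt$ is polynomially equivalent to dag-like $\eldt$.
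\end{abstract}

\maketitle

\section{Introduction}

\emph{Proof complexity} compares propositional proof systems by the sizes of their proofs \cite{CR79}. Many systems arise by fixing a model of computation for the lines of a proof, and one may ask whether a restriction that weakens the model also weakens the system.

\emph{Monotone} proof complexity asks this about the removal of negation. Atserias, Galesi and Pudl\'ak \cite{AGP02} proved that $\mlk$, the negation-free part of the sequent calculus $\lk$, simulates $\lk$ on negation-free sequents with quasipolynomial overhead. This bound holds even for tree-like $\mlk$. They also reduced a polynomial simulation to the existence of negation-free threshold formulas whose basic properties have short $\lk$ proofs. Such formulas were supplied by Je\v r\'abek \cite{Jer11} and by Buss, Kabanets, Kolokolova and Kouck\'y \cite{BKKK}. The reduction reuses lemmas in an essential way, however, and so gives only dag-like $\mlk$ proofs.

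For \emph{non-deterministic branching programs} (NBPs), the role of $\lk$ is played by the system $\elndt$ of Buss, Das and Knop \cite{BDK20}. Das and Delkos \cite{DD25} defined its positive fragment $\pelndt$ and proved that it polynomially simulates $\elndt$ over positive sequents. Here too the resulting proofs are dag-like, whatever the shape of the original. In their conclusions they record the tree-like problem for $\mlk$ as open and raise its analogue for $\pelndt$. They also suggest that tree-like proofs may be too weak to identify two copies of one program. We address all three points.

\subsection{Contribution}
Our main result strengthens the simulation of \cite{DD25}.

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm that turns an $\elndt$ proof $P$ of a positive sequent into an $\pelndt$ proof of the same sequent, which is tree-like whenever $P$ is. The sequent may contain extension variables, and these keep their axioms.
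\end{theorem}

We deduce it in Section~\ref{sec:bp} from the following result, proved in Section~\ref{sec:mlk}.

\begin{theorem}\label{thm:mlk}
Tree-like $\mlk$ polynomially simulates dag-like $\lk$ over positive sequents. The same holds for derivations from positive hypotheses.
\end{theorem}

In view of Theorem~\ref{thm:mlk}, one would like the output in Theorem~\ref{thm:main} to be tree-like for every input. Section~\ref{sec:limits} determines what this would take. Below, $\eldt$ is the system of \cite{BDK20} for deterministic programs.

\begin{theorem}\label{thm:limits}\leavevmode
\begin{enumerate}
\item Tree-like $\pelndt$, extended by conjunctions of programs, polynomially simulates dag-like $\elndt$ over positive sequents.
\item Tree-like $\elndt$ and dag-like $\eldt$ polynomially simulate each other over deterministic sequents.
\item Unless $\NL\subseteq\Lpoly$, there are positive sequents with extension variables that have polynomial-size $\pelndt$ proofs but no polynomial-size tree-like $\elndt$ proofs.
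\item Tree-like $\pelndt$ polynomially simulates dag-like $\elndt$ over extension-free positive sequents if and only if $\eldt$ polynomially simulates $\elndt$ over extension-free deterministic sequents.
\end{enumerate}
\end{theorem}

\subsection{Origins of the techniques}
The one substantial result that we use without proof is Theorem~\ref{thm:aks}, on threshold formulas. Replacing negations by thresholds on inputs of a fixed weight goes back to Berkowitz \cite{Ber82}. Its use in proofs, and the idea of applying it to the proofs of the threshold properties themselves, come from \cite{AGP02}. Our new ingredient is Lemma~\ref{lem:amplify}, which handles $n$ variables using thresholds on only $n^{2/3}$. It was suggested by Leighton's columnsort \cite{Lei85}, and it uses Fischer's method of negating a list from the negation of its sorted version \cite{Fis75}. Lemma~\ref{lem:reuse} is a form of Kraj\'\i\v cek's conversion of dags to trees \cite{Kra94}. The guards of Section~\ref{sec:bp} take the place of the threshold decisions of \cite{DD25}. The counterpart of Theorem~\ref{thm:limits}(2) without extension variables is in \cite{BDK20}.

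\subsection{A terminological convention}
As in \cite{DD25}, `positive' refers to syntax and `monotone' to functions. A derivation is \emph{small} if it can be constructed in time polynomial in the data under discussion. Proofs are dag-like unless we say otherwise.

\section{Preliminaries on proof systems and tree-like proofs}

\subsection{Formulas and systems}
\emph{Boolean formulas} $\phi,\psi$ are built from propositional variables and $0,1$ by $\land,\lor,\neg$. They are \emph{positive} if they do not contain $\neg$.

NBPs are represented by \emph{eNDT formulas},
\[
A,B\ ::=\ 0\mid 1\mid p\mid e\mid A\lor B\mid ApB .
\]
The \emph{decision} $ApB$ has the value of $A$ if the propositional variable $p$ is false, and that of $B$ otherwise. Each \emph{extension variable} $e$ has an \emph{extension axiom} $e\leftrightarrow E$ and takes the value of $E$. These definitions must be acyclic. A formula \emph{depends} on itself, on its subformulas and, recursively, on the definitions of its extension variables. It is \emph{positive} if every decision on which it depends has the form $Ap(A\lor C)$, and \emph{deterministic} if it depends on no disjunction. A sequent is positive or deterministic if all its formulas are.

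Sequents $\Gamma\seq\Delta$ are pairs of multisets. All our systems have the initial sequents $0\seq{}$, ${}\seq1$ and $p\seq p$, together with weakening, contraction and cut. The system $\lk$ has the usual rules for $\land,\lor,\neg$, and $\mlk$ is its restriction to positive formulas. The system $\elndt$ has the rules for $\lor$, the sequents $e\seq E$ and $E\seq e$ for each extension axiom, and the rules
\[
\frac{\Gamma,A\seq\Delta,p\qquad\Gamma,p,B\seq\Delta}{\Gamma,ApB\seq\Delta}
\qquad
\frac{\Gamma\seq\Delta,A,p\qquad\Gamma,p\seq\Delta,B}{\Gamma\seq\Delta,ApB}.
\]
Its restriction to deterministic formulas is $\eldt$. In $\pelndt$ all formulas are positive and the decision rules are instead
\[
\frac{\Gamma,A\seq\Delta\qquad\Gamma,p,C\seq\Delta}{\Gamma,Ap(A\lor C)\seq\Delta}
\qquad
\frac{\Gamma\seq\Delta,A,p\qquad\Gamma\seq\Delta,A,C}{\Gamma\seq\Delta,Ap(A\lor C)}.
\]

A derivation is \emph{tree-like} if each line is used at most once. An axiom or hypothesis may label any number of leaves. \emph{Size} is the number of symbols, including those of the extension axioms, with a variable counting as one symbol. A system \emph{polynomially simulates} another over a class of sequents if proofs of those sequents in the latter can be translated into the former in polynomial time.

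We suppress structural steps and use two routine facts freely. First, $A\seq A$ has a tree-like proof of size $O(|A|^2)$, apart from the extension axioms used; for an extension variable it is a single cut. Second, hypotheses ${}\seq A$ and $B\seq{}$ can be \emph{discharged} by adding $A$ to every antecedent and $B$ to every succedent. This preserves tree-likeness.

\subsection{Truth conditions}
The \emph{truth conditions} of a compound formula are the following sequents:
\[
\begin{array}{l@{\qquad}l}
A\lor B: & A\lor B\seq A,B\qquad A\seq A\lor B\qquad B\seq A\lor B\\
A\land B: & A,B\seq A\land B\qquad A\land B\seq A\qquad A\land B\seq B\\
\neg A: & A,\neg A\seq{}\qquad{}\seq A,\neg A\\
ApB: & ApB\seq A,p\qquad ApB,p\seq B\qquad A\seq ApB,p\qquad p,B\seq ApB.
\end{array}
\]
The \emph{basic} sequents of a system are its initial sequents, its extension axioms and the truth conditions of its formulas. A derivation is in \emph{cut form} if it proceeds from basic sequents and hypotheses by cuts and structural rules alone.

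\begin{lemma}[Cut form]\label{lem:cutform}
In each of our systems, derivations can be translated to and from cut form in polynomial time, preserving tree-likeness.
\end{lemma}
\begin{proof}
Leaving aside the rules for positive decisions, each truth condition follows from identities by one logical rule. Conversely, each logical rule follows from truth conditions by cuts that use each premiss once. For instance, the premisses of the left decision rule yield $\Gamma,ApB\seq\Delta,p$ and $\Gamma,ApB,p\seq\Delta$, and we cut on $p$.

For $D=Ap(A\lor C)$, consider the sequents
\[
D\seq A,p\qquad D\seq A,C\qquad A\seq D\qquad p,C\seq D.
\]
Each follows from identities by one positive rule. Given the truth conditions of $A\lor C$, they are interderivable with those of $D$ by constantly many cuts. To obtain the left positive rule, cut the first two against its second premiss, giving $\Gamma,D\seq\Delta,A$, and then cut against its first premiss. To obtain the right rule, cut both premisses against $p,C\seq D$, and then cut against $A\seq D$.
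\end{proof}

In particular, tree-like $\elndt$ polynomially simulates tree-like $\pelndt$. Moreover, to translate proofs along a map on formulas while preserving tree-likeness, it suffices to give small tree-like proofs of the images of basic sequents.

\subsection{Complements and reuse of lines}
We write $\Comp(A,B)$ for the pair of sequents $A,B\seq{}$ and ${}\seq A,B$, which say that $B$ is a \emph{complement} of $A$.

\begin{lemma}[Reuse]\label{lem:reuse}
Let $P$ be an $\mlk$ or $\elndt$ derivation from hypotheses $\mathcal H$. Choose a formula $A^c$ of the system for each $A$ that occurs in the antecedent of a line used more than once. Then the conclusion of $P$ has a small tree-like derivation from $\mathcal H$ and the sequents $\Comp(A,A^c)$.
\end{lemma}
\begin{proof}
Let $S_1,\dots,S_r$ be the lines used more than once, in order, and let $\Gamma\seq\Delta$ be the conclusion. For $S_i=(\Gamma_i\seq\Delta_i)$, let $L_i$ be the disjunction of the members of $\Delta_i$ and the formulas $A^c$ with $A\in\Gamma_i$. (An empty disjunction is $0$.) The complement sequents give a small tree-like derivation of $L_i,\Gamma_i\seq\Delta_i$, and one of ${}\seq L_i$ from a single occurrence of $S_i$.

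The part of $P$ that derives $S_i$ from $S_1,\dots,S_{i-1}$ is a tree. Add $L_1,\dots,L_{i-1}$ to all its antecedents and attach the derivations just described. This gives a small tree-like derivation of $L_1,\dots,L_{i-1}\seq L_i$. In the same way we derive $L_1,\dots,L_r,\Gamma\seq\Delta$. Now cut on $L_r,L_{r-1},\dots,L_1$ in turn. Each of the $r+1$ derivations is used once.
\end{proof}

\section{Tree-like positive simulation for formulas}\label{sec:mlk}

This section proves Theorem~\ref{thm:mlk}. All formulas in it are Boolean.

\subsection{Summary of proof structure}
To remove negation from a proof, it is enough to have positive complements for its variables. Threshold formulas provide these by a case distinction on the number of true variables, provided that certain counting sequents are available. The counting sequents have small $\lk$ proofs, and the difficulty is to remove negation from those.

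We shall complement $d^3$ variables using only thresholds on $d^2$ arguments. Hence the counting sequents for $n$ variables have small tree-like derivations from instances of those for about $n^{2/3}$ variables. Unfolding this recursion into a tree multiplies the size by a polynomial at each level. Since the exponents decrease geometrically, the product is again polynomial.

\subsection{Complements from thresholds}

\begin{lemma}[Removing negation]\label{lem:neg}
Let $P$ be an $\lk$ derivation of a positive sequent $S$ from positive hypotheses $\mathcal H$, with variables among $p_1,\dots,p_n$. Let $N_1,\dots,N_n$ be positive formulas. Then $S$ has a small tree-like $\mlk$ derivation from $\mathcal H$ and the sequents $\Comp(p_i,N_i)$.
\end{lemma}
\begin{proof}
Define positive formulas $\phi^+,\phi^-$ as follows. Put $p_i^+=p_i$, $p_i^-=N_i$ and $(\neg\phi)^\pm=\phi^\mp$. The map $\cdot^+$ commutes with $0,1,\land,\lor$, while $\cdot^-$ replaces each of these by its dual. Both sequents of $\Comp(\phi^+,\phi^-)$ have small tree-like derivations from the $\Comp(p_i,N_i)$, by induction on $\phi$: each uses one such sequent, once, for each immediate subformula.

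Put $P$ in cut form and apply $\cdot^+$. This fixes $S$ and $\mathcal H$. The truth conditions of $\neg\phi$ become $\Comp(\phi^+,\phi^-)$, and all other basic sequents remain basic. Every formula in the resulting derivation has the form $\phi^+$, so we may apply Lemma~\ref{lem:reuse} with complements $\phi^-$.
\end{proof}

The next result is the hypothesis of the conditional simulation in \cite{AGP02}. It was established by formalising the sorting network of \cite{AKS83}, in \cite{Jer11}, and the expanders that it needs, in \cite{BKKK}.

\begin{theorem}[\cite{Jer11,BKKK}]\label{thm:aks}
In time polynomial in $n$ one can construct positive formulas $T^n_k(p_1,\dots,p_n)$, for $0\le k\le n+1$, and $\lk$ proofs of
\[
{}\seq T^n_0,\qquad T^n_{n+1}\seq{},\qquad T^n_k[0/p_i]\seq T^n_{k+1}[1/p_i]\qquad(0\le k\le n,\ 1\le i\le n).
\]
\end{theorem}

\begin{definition}[Counting sequents]
The set $\Count_n$ consists of the following sequents, for $0\le k\le n$ and $1\le i\le n$:
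\begin{gather}
{}\seq T^n_0,\qquad T^n_{n+1}\seq{},\label{c:ends}\\
p_i,\,T^n_k[0/p_i]\seq T^n_{k+1},\qquad T^n_k\seq p_i,\,T^n_k[0/p_i],\label{c:step}\\
T^n_{k+1}\seq T^n_k.\label{c:sorted}
\end{gather}
An \emph{instance} is the result of substituting positive formulas for the variables.
\end{definition}

Theorem~\ref{thm:aks} gives small $\lk$ proofs of \eqref{c:ends} and \eqref{c:step}, since $p,\phi[1/p]\seq\phi$ and $\phi\seq p,\phi[0/p]$ have small proofs by induction on $\phi$. Replacing each $T^n_k$ by $\bigvee_{l\ge k}T^n_l$ preserves this and also yields \eqref{c:sorted}. So we assume from now on that all of $\Count_n$ has small $\lk$ proofs. Substituting $0$ for any other variables, we may assume that these proofs mention only $p_1,\dots,p_n$.

\begin{lemma}[Slicing]\label{lem:slice}
Let $Y=(Y_1,\dots,Y_m)$ be a list of positive formulas, and put
\[
Y_i^{(k)}=T^m_k(Y_1,\dots,Y_{i-1},0,Y_{i+1},\dots,Y_m).
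\]
Suppose that for each $0\le k\le m$ we are given a tree-like $\mlk$ derivation of $\Gamma\seq\Delta$ from $\mathcal H$ and the sequents $\Comp(Y_i,Y_i^{(k)})$. Then $\Gamma\seq\Delta$ has a small tree-like $\mlk$ derivation from $\mathcal H$ and instances of $\Count_m$.
\end{lemma}
\begin{proof}
By \eqref{c:step}, the sequents $\Comp(Y_i,Y_i^{(k)})$ follow from the hypotheses ${}\seq T^m_k(Y)$ and $T^m_{k+1}(Y)\seq{}$. Discharging these gives $T^m_k(Y),\Gamma\seq\Delta,T^m_{k+1}(Y)$. Cut these $m+1$ sequents together, using each once, and finish with \eqref{c:ends}.
\end{proof}

\subsection{Complementing many variables with short thresholds}
The idea is to split the variables into rows and to write the number of true variables in each row in base $d$. There are two digits, and each takes only $d$ bits in unary. One threshold can therefore complement the leading digits of all $d$ rows at once, and a second can complement the remaining digits.

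\begin{lemma}[Amplification]\label{lem:amplify}
Let $P$ be an $\lk$ proof of a positive sequent $S$, containing at most $d^3$ variables. Then $S$ has a tree-like $\mlk$ derivation from instances of $\Count_{d^2}$, constructible in time polynomial in $|P|$ and $d$.
\end{lemma}
\begin{proof}
Put $m=d^2$. Adding variables if necessary, arrange them in $d$ rows of length $m$. The definitions below are made for every row, and we omit the row from the notation. For a row $p_1,\dots,p_m$, put
\[
y_c=T^m_c(p_1,\dots,p_m)\qquad(0\le c\le m+1).
\]
A chain of cuts on \eqref{c:sorted} gives $y_c\seq y_{c'}$ whenever $c\ge c'$.

\emph{The leading digit.} Let $Y$ list the formulas $y_d,y_{2d},\dots,y_{d\cdot d}$ of all rows. It has $m$ entries. Fix $0\le k\le m$. For $1\le j\le d$, let $u_j$ be the formula $Y_i^{(k)}$ that belongs to the entry $y_{jd}$, and take $\Comp(y_{jd},u_j)$ as hypotheses. Put $u_0=0$, so that $\Comp(y_0,u_0)$ follows from \eqref{c:ends}.

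\emph{The second digit.} For $0\le t<d$, put
\[
z_t=\bigvee_{0\le h<d}(y_{hd+t}\land u_{h+1}).
\]
Let $Z$ list the formulas $z_t$ of all rows. It also has $m$ entries. Fix $0\le l\le m$. Let $w_t$ be the formula $Z_i^{(l)}$ that belongs to the entry $z_t$, and take $\Comp(z_t,w_t)$ as further hypotheses.

\emph{Complements of the $y_c$.} Put $\bar y_{m+1}=1$, $\bar y_m=u_d$ and
\[
\bar y_c=u_j\lor(u_{j+1}\land w_t)\qquad\text{for }c=jd+t,\quad0\le j,t<d.
\]
We derive $\Comp(y_c,\bar y_c)$. This is immediate for $c\ge m$, so let $c=jd+t<m$.

From $y_c\seq y_{jd}$ we obtain $y_c,u_j\seq{}$. From $y_c,u_{j+1}\seq z_t$ we obtain $y_c,u_{j+1},w_t\seq{}$. Together these give $y_c,\bar y_c\seq{}$.

For the other sequent we first derive
\begin{equation}\label{eq:digit}
y_{jd},\,z_t\seq y_c
\end{equation}
by considering each disjunct of $z_t$. If $h\ge j$, we have $y_{hd+t}\seq y_c$. If $h<j$, we have $y_{jd}\seq y_{(h+1)d}$ and hence $y_{jd},u_{h+1}\seq{}$. Now cut \eqref{eq:digit} against ${}\seq y_{jd},u_j$ and ${}\seq z_t,w_t$ to get ${}\seq y_c,u_j,w_t$. From $y_{(j+1)d}\seq y_c$ we also get ${}\seq y_c,u_{j+1}$. The right rules for $\land$ and $\lor$ give ${}\seq y_c,\bar y_c$.

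\emph{Complements of the variables.} Put
\[
N_i=\bigvee_{0\le c\le m}\bigl(y_c[0/p_i]\land\bar y_{c+1}\bigr).
\]
The first sequent of \eqref{c:step} gives $p_i,y_c[0/p_i],\bar y_{c+1}\seq{}$ for each $c$, and so $p_i,N_i\seq{}$. The second, with ${}\seq y_{c+1},\bar y_{c+1}$, gives $y_c\seq y_{c+1},p_i,N_i$. Cutting these together for $c=0,\dots,m$ and using \eqref{c:ends} yields ${}\seq p_i,N_i$.

\emph{Conclusion.} Each of the constantly many stages above is tree-like and uses polynomially many copies of derivations from earlier stages. The formulas have polynomial size, since thresholds are nested at most three deep. Thus Lemma~\ref{lem:neg} gives, for each pair $(k,l)$, a small tree-like derivation of $S$ from instances of $\Count_m$ and the two groups of hypotheses. For each $k$, apply Lemma~\ref{lem:slice} to $Z$ to remove the second group. Then apply it to $Y$ to remove the first.
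\end{proof}

\subsection{Putting it all together}

\begin{proposition}[Counting]\label{prop:count}
The sequents of $\Count_n$ have tree-like $\mlk$ proofs constructible in time polynomial in $n$.
\end{proposition}
\begin{proof}
Let $d=\lceil n^{1/3}\rceil$ and $m=d^2$. Fix $n_0\ge2$ such that $m\le n^{3/4}$ for all $n>n_0$. We construct the proofs by recursion on $n$, and write $s(n)$ for the largest of their sizes. For $n\le n_0$ we use completeness of tree-like $\mlk$, obtaining $s(n)\le s_0$ for a constant $s_0$.

For $n>n_0$, apply Lemma~\ref{lem:amplify} to the small $\lk$ proofs of $\Count_n$. Each sequent receives a tree-like derivation of size at most $n^a$ from instances of $\Count_m$, with substituted formulas of size at most $n^a$. Here $a$ is an absolute constant. Above each leaf labelled by such an instance, place a separate copy of the proof already constructed for $\Count_m$. Apply the substitution to this copy and expand its identity axioms. The copy then has size $O(n^{2a})\cdot s(m)$. Hence, for an absolute constant $b$,
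\[
s(n)\le n^b\,s(m).
\]
It follows by induction that $s(n)\le s_0n^{4b}$, because $n^bm^{4b}\le n^bn^{3b}$. The recursion visits $O(\log\log n)$ values of $n$, and takes polynomial time at each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mlk}]
Let the given derivation have variables $p_1,\dots,p_n$. For each $0\le k\le n$, apply Lemma~\ref{lem:neg} with $N_i=T^n_k[0/p_i]$. Combine the results by Lemma~\ref{lem:slice} with $Y=(p_1,\dots,p_n)$. Above each leaf from $\Count_n$, place a copy of its proof from Proposition~\ref{prop:count}.
\end{proof}

\section{Tree-like positive simulation for branching programs}\label{sec:bp}

We now prove Theorem~\ref{thm:main}. The counting programs of \cite{DD25} are dags, and the inductions over their nodes use each earlier stage several times. We use the series-parallel programs of the formulas $T^n_k$ instead. For these, induction follows the tree structure of a formula.

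\subsection{Guards}
For later use we allow negated variables in this subsection. So $\phi,\psi$ range over Boolean formulas in which only variables are negated.

\begin{definition}[Guards]
For an eNDT formula $B$ we introduce extension variables $\gd\phi B$, expressing `$\phi$ and $B$', with the axioms
\begin{align*}
\gd0B&\leftrightarrow0, & \gd pB&\leftrightarrow0p(0\lor B), & \gd{(\phi\lor\psi)}B&\leftrightarrow\gd\phi B\lor\gd\psi B,\\
\gd1B&\leftrightarrow B, & \gd{\neg p}B&\leftrightarrow Bp0, & \gd{(\phi\land\psi)}B&\leftrightarrow\gd\phi{\gd\psi B}.
\end{align*}
We write $\pr\phi$ for $\gd\phi1$.
\end{definition}

By induction on $\phi$, for all $B$ at once, defining $\gd\phi B$ takes at most $|\phi|$ new axioms and preserves acyclicity. If $\phi$ and $B$ are positive, so is $\gd\phi B$. The derivations in the next two lemmas are in $\elndt$, and they are in $\pelndt$ when all the given formulas are positive.

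\begin{lemma}[Truth conditions for guards]\label{lem:guard}
There are small tree-like proofs of
\[
\gd\phi B\seq B,\qquad\gd\phi B\seq\pr\phi,\qquad\pr\phi,B\seq\gd\phi B.
\]
The images under $\pr\cdot$ of the initial sequents and of the truth conditions for $\land$ and $\lor$ also have small tree-like proofs.
\end{lemma}
\begin{proof}
We prove, by induction on $\phi$ for all $B$ and $C$,
\[
\text{(a)}\ \ \gd\phi B\seq B,\qquad\qquad\text{(b)}\ \ \gd\phi B,\,C\seq\gd\phi C.
\]
Constants and literals are immediate. For a disjunction, each sequent follows from one use of the same sequent for each disjunct. For $\phi\land\psi$, sequent (a) is a cut of $\gd\phi{\gd\psi B}\seq\gd\psi B$ against $\gd\psi B\seq B$. Sequent (b) follows by cuts from
\begin{gather*}
\gd\phi{\gd\psi B}\seq\gd\psi B,\qquad\gd\psi B,\,C\seq\gd\psi C,\\
\gd\phi{\gd\psi B},\,\gd\psi C\seq\gd\phi{\gd\psi C}.
\end{gather*}
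These are (a) for $\phi$, (b) for $\psi$ and (b) for $\phi$. Counting identities as single steps, (a) therefore takes $O(|\phi|)$ steps and (b) takes $O(|\phi|^2)$.

The second and third sequents of the lemma are cases of (b). Since $\pr{\phi\land\psi}$ is defined as $\gd\phi{\pr\psi}$, the three sequents give the truth conditions for $\land$. The remaining images are immediate from the axioms.
\end{proof}

\begin{lemma}[Decisions on formulas]\label{lem:dec}
Let $D=\gd\psi A\lor\gd\phi B$. There are small tree-like derivations from $\Comp(\pr\phi,\pr\psi)$ of
\[
D\seq A,\pr\phi\qquad D,\pr\phi\seq B\qquad A\seq D,\pr\phi\qquad\pr\phi,B\seq D.
\]
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:guard}. The first sequent follows from $\gd\psi A\seq A$ and $\gd\phi B\seq\pr\phi$. The second follows from $\gd\psi A\seq\pr\psi$, the hypothesis $\pr\phi,\pr\psi\seq{}$ and $\gd\phi B\seq B$. The third follows from the hypothesis ${}\seq\pr\phi,\pr\psi$ and $\pr\psi,A\seq\gd\psi A$. The last follows from $\pr\phi,B\seq\gd\phi B$.
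\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be in cut form, with conclusion $\Gamma\seq\Delta$ and propositional variables $p_1,\dots,p_n$. Put $\nu_{ik}=T^n_k[0/p_i]$. Note that $p\seq\pr p$ and $\pr p\seq p$ have proofs of constant size. By Proposition~\ref{prop:count} and Lemmas~\ref{lem:cutform} and~\ref{lem:guard}, we thus have small tree-like $\pelndt$ proofs of
\begin{gather}
{}\seq\pr{T^n_0},\qquad\pr{T^n_{n+1}}\seq{},\label{eq:bpends}\\
p_i,\pr{\nu_{ik}}\seq\pr{T^n_{k+1}},\qquad\pr{T^n_k}\seq p_i,\pr{\nu_{ik}}.\label{eq:bpstep}
\end{gather}

Fix $0\le k\le n$. We map each formula $A$ of $P$ to a positive formula $A^k$. If $A$ is positive, then $A^k=A$. Otherwise we put
\[
(B\lor C)^k=B^k\lor C^k,\qquad(Bp_iC)^k=\gd{\nu_{ik}}{B^k}\lor\gd{p_i}{C^k},
\]
and, for an axiom $e\leftrightarrow E$, we let $e^k$ be a fresh variable with axiom $e^k\leftrightarrow E^k$. The recursion follows the original order of dependence, so the new axioms are acyclic. There are polynomially many of them.

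Basic sequents that consist of positive formulas are unchanged by this map. Extension axioms and truth conditions for $\lor$ are mapped to basic sequents. It remains to treat the truth conditions of non-positive decisions. Take ${}\seq\pr{T^n_k}$ and $\pr{T^n_{k+1}}\seq{}$ as hypotheses. Then \eqref{eq:bpstep} gives $\Comp(\pr{p_i},\pr{\nu_{ik}})$, and Lemma~\ref{lem:dec} gives small tree-like derivations of the required images.

The conclusion of $P$ is unchanged. Discharging the hypotheses therefore gives a small $\pelndt$ proof of
\[
\pr{T^n_k},\Gamma\seq\Delta,\pr{T^n_{k+1}},
\]
which is tree-like if $P$ is. Cut these together for $k=0,\dots,n$, and finish with \eqref{eq:bpends}.
\end{proof}

\section{Tree-like versus dag-like proofs}\label{sec:limits}

This section proves Theorem~\ref{thm:limits}. We first show that conjunction suffices to turn dags into trees. We then show that, without it, a tree-like proof amounts to deterministic reasoning.

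\subsection{Admitting conjunctions}
The system meant in Theorem~\ref{thm:limits}(1) has as formulas the $\land,\lor$-combinations of positive eNDT formulas. It adds the rules of $\mlk$ to those of $\pelndt$. Conjunction may not occur inside decisions or extension axioms.

\begin{proof}[Proof of Theorem~\ref{thm:limits}(1)]
Apply Theorem~\ref{thm:main} and put the result in cut form. Regard each of its formulas as a propositional variable. We then have an $\mlk$ derivation whose hypotheses stand for basic sequents. Make it tree-like by Theorem~\ref{thm:mlk}. Finally, substitute the formulas back and supply tree-like proofs of the basic sequents and identities.
\end{proof}

\subsection{From deterministic dags to non-deterministic trees}

\begin{proposition}\label{prop:up}
Tree-like $\elndt$ polynomially simulates $\eldt$.
\end{proposition}
\begin{proof}
Let $V$ consist of $0$, $1$ and all formulas on which the formulas of the given proof depend. Give each $v\in V$ a variable $p_v$ and successors $v^0,v^1\in V$. For $ApB$ these are $p,A,B$, and for $p$ they are $p,0,1$. Both successors of an extension variable are its definition, and both successors of a constant are itself; in these cases $p_v$ is arbitrary.

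Introduce extension variables $\bar v$ with axioms $\bar0\leftrightarrow1$, $\bar1\leftrightarrow0$ and otherwise $\bar v\leftrightarrow\overline{v^0}\,p_v\,\overline{v^1}$. By Lemma~\ref{lem:reuse}, it suffices to find small tree-like proofs of $\Comp(u,\bar u)$ for $u\in V$. The sequents ${}\seq u,\bar u$ have small proofs by induction along $V$, in which only these sequents are reused. Their antecedents are empty, so Lemma~\ref{lem:reuse} makes the proofs tree-like.

It remains to prove $u,\bar u\seq{}$ for a fixed $u$. Let $N=|V|$. For $0\le t\le N$ we introduce extension variables $R_{t,w}$, saying that the run from $u$ is at $w$ after $t$ steps. Put $R_{0,u}\leftrightarrow1$, $R_{0,w}\leftrightarrow0$ for $w\ne u$, and
\[
R_{t+1,w}\ \leftrightarrow\ \bigvee_{v:\,v^0=w}(R_{t,v}\,p_v\,0)\ \lor\bigvee_{v:\,v^1=w}(0\,p_v\,R_{t,v}).
\]
Let $O_{t,v}=\bigvee_{w\ne v}R_{t,w}$. Let $V_t$ be the set of nodes reached from $u$ by some sequence of exactly $t$ successor steps, so that $V_N\subseteq\{0,1\}$. We claim that there are small tree-like proofs of
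\begin{equation}\label{eq:run}
{}\seq\{R_{t,v}\}_{v\in V_t}\qquad\text{and}\qquad\{O_{t,v}\}_{v\in V}\seq{}.
\end{equation}
Both are clear for $t=0$. Each passes from $t$ to $t+1$, using the previous stage once, by cuts against
\[
R_{t,v}\seq R_{t+1,v^0},R_{t+1,v^1}\qquad\text{and}\qquad O_{t+1,v^0},O_{t+1,v^1}\seq O_{t,v}
\]
respectively. The first of these is immediate from the axioms. For the second, note that if $w\neq v^0$ then each disjunct in the definition of $R_{t+1,w}$ either implies some $R_{t,v'}$ with $v'\ne v$, or is $0\,p_v\,R_{t,v}$. This gives $O_{t+1,v^0}\seq O_{t,v},p_v$. Symmetrically we have $p_v,O_{t+1,v^1}\seq O_{t,v}$, and a cut on $p_v$ proves the claim.

Since $R_{t,v}\seq O_{t,w}$ for $w\ne v$, \eqref{eq:run} yields small tree-like proofs of $\Comp(R_{t,v},O_{t,v})$.

Now take ${}\seq u$ and ${}\seq\bar u$ as hypotheses. By induction on $t$ we derive $R_{t,w}\seq w$ and $R_{t,w}\seq\bar w$ for all $w$. Indeed, each disjunct defining $R_{t+1,w}$ gives some $R_{t,v}$ together with a value of $p_v$ under which $v$ implies $w$ and $\bar v$ implies $\bar w$. At $t=N$ we obtain $R_{N,0}\seq{}$ and $R_{N,1}\seq{}$, so \eqref{eq:run} gives the empty sequent. The lines reused in this derivation have only formulas $R_{t,w}$ in their antecedents. Hence Lemma~\ref{lem:reuse} makes it tree-like, and discharging the hypotheses gives $u,\bar u\seq{}$.
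\end{proof}

\subsection{A deterministic walk through a tree-like proof}
Call a formula \emph{non-deterministic} if it is not deterministic. Under an assignment, the \emph{active children} of such a formula are: both disjuncts of a disjunction, the definition of an extension variable, and the selected branch of a decision. The formula is true exactly if some active child is.

A basic sequent that contains a non-deterministic formula is a truth condition or extension axiom of some non-deterministic $C$. Suppose that its decision variable, if it has one, is true when displayed on the left and false when displayed on the right. Apart from that variable, the sequent has one of two forms:
\begin{itemize}
\item \emph{downward}: $C$ on the left and all its active children on the right;
\item \emph{upward}: one active child of $C$ on the left and $C$ on the right.
\end{itemize}
In particular, no basic sequent has two non-deterministic formulas in its antecedent. This is the property that conjunction destroys.

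Let $P$ be a tree-like $\elndt$ proof, in cut form, of a deterministic sequent $\Gamma\seq\Delta$. At a cut on $A$, the \emph{$1$-premiss} has $A$ on the left and the \emph{$0$-premiss} has $A$ on the right. Number the nodes of $P$ in depth-first preorder from the root, taking $1$-premisses first.

\begin{definition}[The walk]
Given an assignment, start at the root of $P$ and move as follows.
\begin{itemize}
\item At a structural step, go to the premiss.
\item At a cut on a deterministic formula with value $b$, go to the $b$-premiss.
\item At a cut on a non-deterministic formula, go to the $1$-premiss.
\item At a leaf with a non-deterministic $C$ in its antecedent, find the nearest cut on $C$ whose $1$-premiss lies on the path from the root to this leaf. Go to its $0$-premiss.
\item At any other leaf, stop.
\end{itemize}
A deterministic formula is \emph{refuted at} a node $\tau$ if it is false. A non-deterministic $C$ is \emph{refuted at} $\tau$ if the walk visits some $\sigma\le\tau$ that is the $0$-premiss of a cut on $C$.
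\end{definition}

The cut in the fourth clause exists because $C\notin\Gamma$. Every move increases the node number, so the walk stops.

\begin{lemma}[Invariants]\label{lem:walk}
Suppose that all of $\Gamma$ is true and all of $\Delta$ is false.
\begin{enumerate}
\item If $\tau$ is visited, so is every node on the path from the root to $\tau$.
\item If $\tau$ is visited, the deterministic formulas in its antecedent are true, and all formulas in its succedent are refuted at $\tau$.
\item If a non-deterministic $C$ is refuted at $\tau$, so are all its active children.
\end{enumerate}
\end{lemma}
\begin{proof}
Each part is an induction on $\tau$. For (1), the walk enters $\tau$ either from its parent or from a leaf above its parent. For (2), the parent of $\tau$ is visited by (1). Every formula of $\tau$ occurs on the same side in the parent, except perhaps a cut formula, for which the claim holds by definition.

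For (3), we may assume that $C$ is not refuted at any earlier node. Then $\tau$ is the $0$-premiss of a cut on $C$, entered from a leaf $\lambda<\tau$ with $C$ in its antecedent. By (2), $\lambda$ is downward or upward. If it is downward, the active children of $C$ are refuted by (2). If it is upward, $C$ is an active child of a formula refuted at $\lambda$. The inductive hypothesis then shows that $C$ is refuted at $\lambda$, contrary to our assumption.
\end{proof}

To formalise this argument we use Boolean reasoning inside $\eldt$. The construction is known \cite{BDK20,DD26}, and we recall it briefly. Present deterministic programs with one extension variable for each decision node. Let $\ite(A;B,C)$ be a fresh copy of the program $A$, with its sinks $1$ and $0$ redirected to $B$ and $C$. Induction over the nodes of $A$ gives small $\eldt$ proofs that it agrees with $B$ when $A$ holds and with $C$ otherwise. Represent $\neg A$, $A\land B$ and $A\lor B$ by $\ite(A;0,1)$, $\ite(A;B,0)$ and $\ite(A;1,B)$. Numbers of decision nodes only add under these operations. So, by Lemma~\ref{lem:cutform}, an $\lk$ derivation whose variables stand for deterministic formulas translates to a small $\eldt$ derivation.

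\begin{proposition}\label{prop:down}
$\eldt$ polynomially simulates tree-like $\elndt$ over deterministic sequents.
\end{proposition}
\begin{proof}
We first see that the assumption of Lemma~\ref{lem:walk} is contradictory. Consider the leaf at which the walk stops. Its antecedent is deterministic and true, and its succedent is refuted. If all its formulas are deterministic, we have falsified a basic sequent of $\eldt$. Otherwise it is upward, so a true deterministic formula is an active child of a refuted one. This contradicts part (3).

We now formalise this. Define deterministic programs $W_{\sigma,\tau}$, saying that the walk started at $\sigma$ visits $\tau$, by downward recursion on $\sigma$. Put $W_{\tau,\tau}\leftrightarrow1$, and $W_{\sigma,\tau}\leftrightarrow0$ for $\sigma>\tau$. For $\sigma<\tau$, the definition of $W_{\sigma,\tau}$ is
\begin{itemize}
\item $0$, if the walk stops at $\sigma$;
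\item $W_{\sigma',\tau}$, if it moves unconditionally to $\sigma'$;
\item $\ite(A;W_{\sigma_1,\tau},W_{\sigma_0,\tau})$, at a cut on a deterministic $A$ with $b$-premisses $\sigma_b$.
\end{itemize}
Let $M_{\rho,\tau}$ be the condition for a move from $\rho$ to $\tau$. It is a constant, a deterministic formula or the negation of one. Downward induction on $\sigma$, with a case distinction on the first move, gives small proofs of
\begin{equation}\label{eq:last}
W_{\sigma,\tau}\ \leftrightarrow\ \bigvee_{\sigma\le\rho<\tau}(W_{\sigma,\rho}\land M_{\rho,\tau})\qquad(\sigma<\tau).
\end{equation}

Express `$\tau$ is visited' by $W_{\mathrm{root},\tau}$. Then `$C$ is refuted at $\tau$' is either $\neg C$ or a disjunction of such programs. The assertions of Lemma~\ref{lem:walk} become polynomially many Boolean combinations of deterministic formulas, each of polynomial size. Take ${}\seq A$ for $A\in\Gamma$ and $B\seq{}$ for $B\in\Delta$ as hypotheses. The proof of the lemma derives each assertion from earlier ones by a case distinction on the previous node $\rho$, supplied by \eqref{eq:last}, and on the values of constantly many deterministic formulas. So all the assertions have small derivations.

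By \eqref{eq:last} and downward induction on $\tau$, if $\tau$ is visited then some stopping leaf is visited. The root is visited, and the first paragraph refutes a visit to each stopping leaf. We obtain the empty sequent, and discharging the hypotheses gives $\Gamma\seq\Delta$.
\end{proof}

The same walk computes interpolants.

\begin{proposition}[Deterministic interpolation]\label{prop:interp}
Suppose that $A$ and $B$ depend on no common non-deterministic formula, and that $A\seq B$ has a tree-like $\elndt$ proof of size $s$. Then there is a deterministic branching program of size $s^{O(1)}$ that accepts whenever $A$ is true and rejects whenever $B$ is false.
\end{proposition}
\begin{proof}
We may assume that $A$ and $B$ are non-deterministic, since otherwise one of them will do. Run the walk on the cut form of the proof. It may now reach a leaf with $A$ in its antecedent for which the required cut does not exist. In that case reject, and at all other stopping leaves accept. This is a deterministic program of size $s^{O(1)}$.

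Fix an assignment. Call a non-deterministic formula \emph{low} if it is $B$ or is reachable from $B$ through active children. Declare the low formulas to be refuted at every node. Parts (1) and (2) of Lemma~\ref{lem:walk} then hold, with the same proofs. Part (3) holds for every $C$ that is not low, because such a $C$ is never an active child of a low formula.

Suppose that the walk accepts. Basic sequents are valid, so the last leaf is upward, and a true deterministic formula is an active child of a refuted $C$. By (3), $C$ is low. Hence $B$ is true.

Suppose that the walk rejects. No formula on which $A$ depends is low. All active children of $A$ are refuted at the last leaf: by (2) if that leaf is downward, and by two uses of (3) if it is upward. By (3), everything reachable from them through active children is refuted too. The deterministic formulas so reached are therefore false, and hence so is $A$.
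\end{proof}

\subsection{Putting it all together}
Propositions~\ref{prop:up} and~\ref{prop:down} prove Theorem~\ref{thm:limits}(2).

\begin{proof}[Proof of Theorem~\ref{thm:limits}(3)]
Let variables $p_{vw}$ describe a directed graph on $\{1,\dots,n\}$. Take the positive axioms $e_{0,n}\leftrightarrow1$, $e_{0,v}\leftrightarrow0$ for $v\ne n$, and
\[
e_{t+1,v}\ \leftrightarrow\ e_{t,v}\lor\bigvee_w0\,p_{vw}\,(0\lor e_{t,w})\qquad(0\le t<n).
\]
Take also a copy of them in fresh extension variables $e'_{t,v}$. Induction on $t$ gives small dag-like $\pelndt$ proofs of all $e_{t,v}\seq e'_{t,v}$. The two copies depend on no common non-deterministic formula. So if the sequents $e_{n,1}\seq e'_{n,1}$ have polynomial-size tree-like proofs, Proposition~\ref{prop:interp} gives polynomial-size deterministic programs for directed reachability. That problem is $\NL$-complete, whence $\NL\subseteq\Lpoly$.
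\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(4)]
We show that each of the two statements is equivalent to
\begin{itemize}
\item[$(*)$] tree-like $\elndt$ polynomially simulates $\elndt$ over all extension-free sequents.
\end{itemize}
Statement $(*)$ implies the first by Theorem~\ref{thm:main}, and the second by Proposition~\ref{prop:down}. Conversely, assume either statement, and take an $\elndt$ proof of an extension-free sequent $S=(\Gamma\seq\Delta)$.

For each subformula $A$ of $S$, including decision variables, take propositional variables $q_A$ and $r_A$. They are fresh, except that $q_p=p$. Let $\mathcal K$ consist of the basic sequents of these subformulas, together with ${}\seq A$ for $A\in\Gamma$ and $B\seq{}$ for $B\in\Delta$. For $K=(\Pi\seq\Sigma)$ in $\mathcal K$, let $X_K$ express the conjunction of the $q_A$ with $A\in\Pi$ and the $r_B$ with $B\in\Sigma$. Consider
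\[
S'\ =\ \bigl(\{q_A\lor r_A\}_A\seq\{X_K\}_{K\in\mathcal K}\bigr).
\]
Each formula here is a monotone function of at most three variables. It can thus be written in constant size either as a positive or as a deterministic formula. The two versions of $S'$ are interderivable by small tree-like derivations.

From the hypotheses ${}\seq q_A\lor r_A$ and $X_K\seq{}$ we derive each member of $\mathcal K$, with every $A$ replaced by $q_A$. Induction on $A$ then gives $A\seq q_A$ and $q_A\seq A$, and cuts against $S$ give the empty sequent. Discharging the hypotheses yields a small $\elndt$ proof of $S'$. By our assumption, with Lemma~\ref{lem:cutform} or Proposition~\ref{prop:up}, $S'$ has a small tree-like $\elndt$ proof $Q$.

Let $\phi_A$ be the Boolean formula obtained from $A$ by reading each $BpC$ as $(\neg p\land B)\lor(p\land C)$. Write $\bar\phi$ for the De Morgan dual of $\phi$. Structural induction with Lemma~\ref{lem:guard}, using one sequent once for each immediate subformula, gives small tree-like proofs of
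\begin{equation}\label{eq:decode}
\Comp(\pr\phi,\pr{\bar\phi}),\qquad\pr{\phi_A}\seq A,\qquad A\seq\pr{\phi_A}.
\end{equation}
Put $\theta(q_A)=\phi_A$, $\theta(r_A)=\bar\phi_A$ and $\theta(x)=x$ for other variables $x$. Translate the cut form of $Q$ by
\[
x^*=\pr{\theta(x)},\qquad(BxC)^*=\gd{\overline{\theta(x)}}{B^*}\lor\gd{\theta(x)}{C^*},
\]
where $\cdot^*$ commutes with constants and $\lor$, and each axiom $e\leftrightarrow E$ becomes $e^*\leftrightarrow E^*$ for a fresh $e^*$. By Lemma~\ref{lem:dec} and \eqref{eq:decode}, the images of basic sequents have small tree-like proofs. Hence so does the image of $S'$.

By the same facts, each formula in the antecedent of this image has a small tree-like proof. We also get $X_K^*\seq{}$ when $K$ is basic, $X_K^*,A\seq{}$ when $K$ is ${}\seq A$, and $X_K^*\seq B$ when $K$ is $B\seq{}$. Cutting against all of these gives a small tree-like proof of $S$.
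\end{proof}

\section{Conclusions}
Positivity costs only a polynomial factor in tree-like proofs, both for Boolean formulas and for NBPs. For formulas, one may impose tree-likeness and positivity together at polynomial cost. For NBPs, tree-likeness has a cost of its own: it reduces $\elndt$ to exactly the strength of $\eldt$. In particular, the difficulty with isomorphic programs anticipated in \cite{DD25} is real unless $\NL\subseteq\Lpoly$.

We have not decided whether $\eldt$ polynomially simulates $\elndt$, which is the $\mathbf L$ versus $\NL$ question for these systems. By Theorem~\ref{thm:limits}(4), it is equivalent to the remaining case of the tree-like problem. Also, our polynomials inherit a very large degree from the sorting network behind Theorem~\ref{thm:aks}. It would be interesting to prove Theorem~\ref{thm:main} using elementary counting programs instead.

\end{document}
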